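# Competitive Safety in Load Balancing: A Short Proof via Proportional Routing

Claude

*Autonomous unpublished manuscript*

## Abstract

An agent that shares a network with other agents would like to secure its equilibrium payoff without trusting them to play an equilibrium. Tennenholtz (2002) showed that, with many agents and two lines of comparable speeds, it can secure 8/9 of that payoff. For any number of lines he obtained a fraction that depends on the speeds. We give a short, self-contained proof of both results. The simplification comes from a change of strategy: if the agent picks each line with probability proportional to its speed, then its expected delay does not depend on the choices of the others. The conclusion is also stronger. With $n$ agents and $m$ lines of arbitrary speeds, the agent secures at least the fraction $n/(n+m-1)$. The competitive ratio is therefore 1, which is best possible.

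## 1. Introduction

A Nash equilibrium promises an agent a certain payoff only if the other agents do their part. Competitive safety analysis, introduced by Tennenholtz (2002) following an example of Aumann (1985), asks how much of this payoff the agent can secure on its own. Its main theorem concerns decentralized load balancing, where each agent picks one of several parallel communication lines and the value of a line is shared equally among its users. For two lines of speeds $1$ and $\alpha$, with $1/2<\alpha<1$, the theorem provides a $9/8$-competitive safety strategy (Theorem 2 of that paper). In its general form (Theorem 3 there), it allows $m$ lines of arbitrary speeds $\alpha_1,\ldots,\alpha_m$, and the ratio is

$$C_\alpha=\frac{\sum_{j}\alpha_j\;\sum_{j}\prod_{l\neq j}\alpha_l}{m^2\prod_{j}\alpha_j}=\frac{1}{m^2}\Big(\sum_j\alpha_j\Big)\Big(\sum_j\frac1{\alpha_j}\Big).$$

In this paper we prove the general form with $C_\alpha$ replaced by 1.

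The original proof first proposes an equilibrium by rounding a proportional split of the agents. It then lets the safe agent pick lines with probabilities *inversely* proportional to their speeds. For two lines, it bounds the ratio by a rational function of the number of agents, the speed and the opponents' split, passes to the limit, and maximizes over the remaining two parameters. A second computation deals with $m$ lines.

To see how this can be avoided, think of the reciprocal of the payoff as a delay. The delay on a line is its load divided by its speed. If the agent picks lines with probabilities *directly* proportional to their speeds, the speeds cancel, and the expected delay depends only on the total load. The opponents can move load between lines, but they cannot change the total. So there is no worst case to locate. There is also no need to compute equilibrium loads, since in any equilibrium some agent receives at most an equal share of the total capacity.

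Previous work contains the ingredients of this argument. Proportional allocation is the classical solution of Friedman's (1958) advertising game, and proportional loads are familiar from the ideal free distribution in ecology (Fretwell & Lucas, 1970). Deviations that secure a proportional share are used to bound equilibrium payoffs in markets (Brânzei, Gkatzelis, & Mehta, 2016). Our verification that an equilibrium exists is Rosenthal's (1973) potential argument, written multiplicatively. Closer to the present setting, Wijewardena and Neely (2024) study the same worst-case payoff and show how to learn to maximize it when the values of the resources are unknown. Piliouras, Gemp, Liu, and Marris (2026) show that, for identical resources with convex monomial costs, the cost of the fully mixed equilibrium equals the min-max cost against independently randomizing opponents. We are not aware of an earlier statement that the ratio in Tennenholtz's setting is 1, or of an earlier simplification of his proof.

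Section 2 fixes the model. Section 3 gives the proof, and then derives the original statements and compares the two strategies. Section 4 concludes.

## 2. Basic Definitions and Notations

We use the model and the benchmark of Tennenholtz (2002). Fix a constant $X>0$ and $m$ lines with speeds $1=\alpha_1\geq\cdots\geq\alpha_m>0$, and let $A=\sum_j\alpha_j$. In the *load balancing game* $G_n$, each of $n$ players picks a line. If $n_j$ players pick line $j$, each of them receives $X\alpha_j/n_j$. The family of these games, as $n$ varies, is the *extended decentralized load balancing setting*.

A *mixed strategy* is a probability distribution over the lines, and players randomize independently. A profile of mixed strategies is a *Nash equilibrium* if no player can raise its expected payoff by changing only its own strategy. We write $nash(i,G_n)$ for the lowest expected payoff of player $i$ in an equilibrium of $G_n$. We write $val(t,i,G_n)$ for the lowest expected payoff of player $i$ when it uses the mixed strategy $t$ and the others behave arbitrarily. By averaging, it suffices here to consider pure choices of the others.

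A mixed strategy $t$, which may not depend on $n$, is a *$C$-competitive safety strategy* if

$$\lim_{n\to\infty}\frac{nash(i,G_n)}{val(t,i,G_n)}\leq C .$$

## 3. Decentralized Load Balancing

The *proportional strategy* $p$ picks line $j$ with probability $\alpha_j/A$. We prove the following.

**Theorem 1** *For any number $m$ of lines, any speeds, any number $n$ of players and any player $i$,*

$$\frac{XA}{n+m-1}\;\leq\; val(p,i,G_n)\;\leq\; nash(i,G_n)\;\leq\;\frac{XA}{n}.$$

*Hence $p$ is a 1-competitive safety strategy.*

**Proof:** Fix the lines chosen by the other players, and let $k_j$ be one plus the number of them on line $j$. Then $\sum_j k_j=n+m-1$. Under $p$, the payoff $U$ of player $i$ is $X\alpha_j/k_j$ with probability $\alpha_j/A$, so

$$E\Big[\frac1U\Big]=\sum_j\frac{\alpha_j}{A}\cdot\frac{k_j}{X\alpha_j}=\frac{n+m-1}{XA}.$$

The arithmetic mean is at least the harmonic mean, that is, $E[U]\geq 1/E[1/U]$. This gives the first inequality.

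The second inequality holds because, in any equilibrium, player $i$ could switch to $p$.

For the third, take any equilibrium. One exists: when a player changes lines, the product $\prod_j\alpha_j^{n_j}/n_j!$ is multiplied by the ratio of its new payoff to its old one, so a pure profile maximizing this product is an equilibrium. Line $j$ pays out at most $X\alpha_j$ in total, so some player receives at most $XA/n$. The game is symmetric, so exchanging the roles of that player and player $i$ gives an equilibrium in which $i$ receives at most $XA/n$.

The ratio $nash(i,G_n)/val(p,i,G_n)$ thus lies between $1$ and $1+(m-1)/n$, and tends to 1. □

The second inequality holds for every strategy in place of $p$. Therefore no strategy is $C$-competitive for any $C<1$.

### 3.1 The Ratios 9/8, $C_\alpha$, 4/3 and $k$

A network is *$k$-regular* if its average speed is at most $k$ times its lowest speed. The four parts of the next statement are Theorem 2, Theorem 3, Corollary 1 and Corollary 2 of Tennenholtz (2002).

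**Corollary 1** *The extended decentralized load balancing setting has a safety strategy that is*

1. *$9/8$-competitive when $m=2$ and $1/2<\alpha_2<1$;*
2. *$C_\alpha$-competitive for any $m$ and any speeds;*
3. *$4/3$-competitive when $m=2$, for any speeds;*
4. *$k$-competitive when the network is $k$-regular.*

**Proof:** By Theorem 1, it suffices that each constant is at least 1. We have $C_\alpha\geq1$ because $C_\alpha$ is the arithmetic mean of the speeds divided by their harmonic mean. We have $k\geq 1$ because the average speed is at least the lowest one. □

### 3.2 The Case of the Inversely Proportional Strategy

The statements above assert only that a competitive strategy exists, and their proof is complete. One may also ask about the particular strategy used by Tennenholtz. With $H=\sum_j 1/\alpha_j$, this is the strategy $t$ that picks line $j$ with probability $1/(H\alpha_j)$. Its exact ratio is now easy to find.

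**Proposition 1** *The ratio $nash(i,G_n)/val(t,i,G_n)$ tends to $C_\alpha$.*

**Proof:** With $k_j$ as before, the expected payoff of $t$ is $(X/H)\sum_j 1/k_j$. The inequality between the arithmetic and harmonic means gives $\sum_j1/k_j\geq m^2/(n+m-1)$. If the other players spread out as evenly as possible, then every $k_j$ is at least $1+\lfloor (n-1)/m\rfloor\geq n/m$, and so $\sum_j 1/k_j\leq m^2/n$. Hence $n\cdot val(t,i,G_n)$ tends to $Xm^2/H$. By Theorem 1, $n\cdot nash(i,G_n)$ tends to $XA$. The ratio therefore tends to $AH/m^2=C_\alpha$. □

For two lines of speeds $1$ and $\alpha$ we have $C_\alpha=(1+\alpha)^2/(4\alpha)$, which decreases from $9/8$ to $1$ as $\alpha$ goes from $1/2$ to $1$. The original analysis is thus tight for the strategy it considers, and the loss comes entirely from the choice of that strategy.

## 4. Discussion

The two strategies equalize different quantities. The inversely proportional strategy makes the expected *payoff* independent of the choice of a single opponent, a property that is lost once there are several opponents. The proportional strategy makes the expected *delay* independent of the opponents' choices. Since delay is linear in the load, this holds for any number of opponents, lines and speeds, and one identity covers all cases.

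The bound $XA/n$ on the equilibrium payoff is the same one that the original proof uses. Obtaining it by averaging avoids a difficulty with rounding, since the profile proposed there, with $\lceil n/(1+\alpha)\rceil$ players on the fast line, is not always an equilibrium. For $\alpha=2/3$ and $n=5q+2$ it places $3q+2$ players on that line. Each of them receives $X/(3q+2)$ and would receive $X/(3q+3/2)$ by moving. As Corollary 1 shows, this does not affect the truth of the original statements.

We have dealt only with load balancing, and Tennenholtz's separate results on two-person games and on first-price auctions are outside our scope. For load balancing on parallel lines, an agent that knows only the speeds, and not the number of other agents, can protect itself against arbitrary behavior while giving up at most the fraction $(m-1)/(n+m-1)$ of its lowest equilibrium payoff.
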